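# The Manin–Zarhin inequality with optimal coefficients

Claude

*Autonomous unpublished manuscript*

*Abstract.* Consider a polarized abelian variety over $\overline{\mathbf Q}$ with $N$ theta coordinates of even level $n$. We prove that the Weil height $h$ and the Néron–Tate height $\hat h$ satisfy
$$(1-3/n)\,h(0)-9\log N\le h-\hat h\le h(0)+2\log N.$$
Both coefficients of $h(0)$ are best possible, in every dimension and at every even level.

*Mathematics Subject Classification:* 11G10, 11G50, 14K25.

## 1. Introduction

Let $A$ be an abelian variety of dimension $g\ge1$ over $\overline{\mathbf Q}$, let $L$ be a symmetric ample line bundle on $A$, and let $n\ge2$ be an *even* integer. Put
$$M=L^n,\qquad N=\dim H^0(A,M)=n^g\dim H^0(A,L).$$
The theta functions of $M$ define a morphism $A\to\mathbf P^{N-1}$, which is an embedding if $n\ge4$. They give a Weil height $h$, which differs from the Néron–Tate height $\hat h$ of $M$ by a bounded function. To use this fact as $A$ varies, one must know how the bounds depend on the *theta height* $h_\Theta=h(0)$.

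Explicit bounds go back to Zarhin and Manin [13]. For a principal polarization and a fixed level, David and Philippon [5, Proposition 3.9] obtained
$$|h-\hat h|\le 4^{g+1}h_\Theta+3g\log2,$$
with Euclidean norms at the infinite places. Following Bost and David, Pazuki [10, Theorems 1.1 and 5.6] proved estimates that give an *upper* bound for $h-\hat h$ in which $h_\Theta$ has coefficient $1$. These concern principal polarizations and square levels, and the additive constant is exponential in $g$. For elliptic curves in Weierstrass form, see Silverman [11] and Bruin [3].

We determine the optimal coefficient of $h_\Theta$ on both sides, for polarizations of any degree (Theorem 2.3). The main point is the lower bound, where the coefficient turns out to be independent of $g$, and positive as soon as $n\ge4$. For example, if $L$ is principal and $n=4$, then
$$\tfrac14h_\Theta-8g\le h(P)-\hat h(P)\le h_\Theta+3g\qquad\text{for all }P\in A(\overline{\mathbf Q}).$$
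We do not treat odd levels, and we do not optimize the numerical constants in the additive terms.

### 1.1. Notation

The letter $K$ denotes a number field over which the objects under discussion are defined. We enlarge it when necessary. For a place $v$ of $K$, we write:

- $|\cdot|_v$ for the absolute value extending the usual real or $p$-adic one on $\mathbf Q$;
- $\mathbf C_v$ for the completion of an algebraic closure of $K_v$;
- $w_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$;
- $\delta_v(k)=\bigl|\log|k|_v\bigr|$ for an integer $k\ge1$, so that $\sum_vw_v\delta_v(k)=2\log k$.

For an abelian variety $B$ over $K$, we write $B_v$ for the complex or Berkovich analytic space of $B$ over $\mathbf C_v$. It is compact, and $B(\mathbf C_v)$ is dense in it. External tensor products are denoted by $\boxtimes$.

### 1.2. Heights

We use Mumford's theta group $\mathcal G(M)$ [9, §1], which consists of the automorphisms of $M$ covering a translation of $A$. It is a central extension by $\overline{\mathbf Q}^\times$ of an abelian group $\mathcal K(M)$ of order $N^2$. Its commutator pairing on $\mathcal K(M)$ is non-degenerate, and it acts irreducibly on $H^0(A,M)$. Every element of $\mathcal K(M)$ has a lift of finite order.

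A basis $\theta_1,\dots,\theta_N$ of $H^0(A,M)$ is called a *theta basis* if every element of finite order of $\mathcal G(M)$ sends each $\theta_i$ to a root of unity times some $\theta_j$. The basis attached to any theta structure has this property. So does the classical basis of functions $\theta_{a,b}(rz)$ with $r$-th characteristics, when $L$ is principal and $n=r^2$.

Fix a theta basis. For $P\in A(K)$ with coordinates $(\theta_1(P):\dots:\theta_N(P))=(x_1:\dots:x_N)$, set
$$h(P)=\sum_vw_v\log\max_i|x_i|_v,\qquad \hat h(P)=\lim_{k\to\infty}k^{-2}h(kP),\qquad h_\Theta=h(0).$$

## 2. The difference $h-\hat h$

### 2.1. Local terms

We recall the properties of canonical metrics; see [2, §9.5] and [14]. Every line bundle on an abelian variety over $\mathbf C_v$ has a continuous *canonical metric*, well defined up to a positive constant. Tensor products, isomorphisms, and pull-backs by homomorphisms and translations take canonical metrics to canonical metrics.

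For a bundle defined over $K$, we fix a rigidification at the origin and give it norm $1$ at every place. Isomorphisms of rigidified bundles are then isometries. If $s$ is a section of $M$ that does not vanish at $P$, then $\hat h(P)=-\sum_vw_v\log\|s(P)\|_v$. Consequently
$$h(P)-\hat h(P)=\sum_vw_v\phi_v(P),\qquad\text{where }\phi_v(x)=\log\max_i\|\theta_i(x)\|_v.\tag{2.1}$$

Let $F$ be an ample line bundle on an abelian variety $B$ over $K$. For a non-zero section $s$ over $\mathbf C_v$ and a point $x\in B_v$, define
$$\ell_v(s)=\log\sup_{B_v}\|s\|_v,\qquad b_{F,v}(x)=\sup_{s\ne0}\bigl(\log\|s(x)\|_v-\ell_v(s)\bigr)\le0.$$
The function $b_{F,v}$ does not change when the metric is multiplied by a constant.

If $F$ has no base points, then $b_{F,v}$ is finite and continuous. At an infinite place, this follows from compactness of the unit sphere in the space of sections. At a finite place, for every $\eta>0$ there is a basis $(s_i)$ such that
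$$\ell_v\Bigl(\sum_i c_is_i\Bigr)\ge\max_i\ell_v(c_is_i)-\eta$$
for all scalars $c_i$. Then $b_{F,v}$ is within $\eta$ of the continuous function $\max_i(\log\|s_i\|_v-\ell_v(s_i))$.

For such $F$, we put
$$\gamma_v(F)=-\min_{B_v}b_{F,v}\ge0.$$
Recall that the $k$-th power of an ample bundle on $B$ has no base points if $k\ge2$.

### 2.2. The invariants $S$ and $\Gamma$

Define
$$S_v=\ell_v(\theta_1),\qquad S=\sum_vw_vS_v,\qquad \Gamma=\sum_vw_v\gamma_v(M).$$
Almost all $S_v$ vanish, and neither sum changes when $K$ is enlarged. We shall establish the following two estimates.

**Proposition 2.1.** *For every place $v$ and every $x\in A_v$, we have*
$$S_v+b_{M,v}(x)-\delta_v(N)\le\phi_v(x)\le S_v+b_{M,v}(x).$$

**Proposition 2.2.** *We have $b_{M,v}(0)=0$ for every $v$, and*
$$\Gamma\le\frac3nS+\frac gn(3\log n+8\log2).$$

### 2.3. The main theorem

**Theorem 2.3.** *For every $P\in A(\overline{\mathbf Q})$,*
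$$\Bigl(1-\frac3n\Bigr)h_\Theta-\Bigl(2+\frac{13}n\Bigr)\log N\ \le\ h(P)-\hat h(P)\ \le\ h_\Theta+2\log N.$$
*For each $g\ge1$ and each even $n\ge2$, the coefficient $1-3/n$ cannot be increased and the coefficient $1$ cannot be decreased. This remains so if one considers only principal polarizations and allows arbitrary additive constants depending on $g$ and $n$.*

*Proof.* Apply Proposition 2.1 at the origin, where $b_{M,v}$ vanishes, and sum over $v$. By (2.1), we obtain
$$S-2\log N\le h_\Theta\le S.\tag{2.2}$$
Since $b_{M,v}\le0$, it follows that
$$\sum_vw_v\max\phi_v\le S\le h_\Theta+2\log N.\tag{2.3}$$
For the lower bound, note that $g\log2\le g\log n\le\log N$. The two propositions give
$$\sum_vw_v\min\phi_v\ge S-\Gamma-2\log N\ge\Bigl(1-\frac3n\Bigr)S-\Bigl(2+\frac{11}n\Bigr)\log N.$$
If $n\ge4$, then $(1-3/n)S\ge(1-3/n)h_\Theta$. If $n=2$, then (2.2) gives $-S/2\ge-h_\Theta/2-\log N$. In both cases,
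$$\sum_vw_v\min\phi_v\ge\Bigl(1-\frac3n\Bigr)h_\Theta-\Bigl(2+\frac{13}n\Bigr)\log N.\tag{2.4}$$
The inequalities of the theorem follow from (2.1), (2.3) and (2.4). Optimality is proved in §6.1 and §6.2. ∎

Since $h_\Theta\ge0$, the theorem has the following consequence. The coordinates of any one point bound both its canonical height and the height of the abelian variety.

**Corollary 2.4.** *If $n\ge4$, then every $P\in A(\overline{\mathbf Q})$ satisfies*
$$\hat h(P)+\tfrac14h_\Theta\le h(P)+\tfrac{21}4\log N.$$

As in [5], the comparison extends to subvarieties. Let $X\subset A$ be irreducible of dimension $k$. Write $\hat h(X)$ and $h(X)$ for its absolute heights [14], divided by $(k+1)\deg_MX$, with respect to the canonical metrics $\|\cdot\|_v$ and the Weil metrics $e^{-\phi_v}\|\cdot\|_v$ on $M$.

**Corollary 2.5.** *The inequalities of Theorem 2.3 also hold for $h(X)-\hat h(X)$.*

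*Proof.* Both adelic metrics are semipositive. The formula for a change of metrics gives
$$h(X)-\hat h(X)=\sum_vw_v\int\phi_v\,d\nu_v,$$
where $\nu_v$ is the average of the $k+1$ normalized mixed curvature measures on $X$. Each $\nu_v$ is a probability measure, so (2.3) and (2.4) apply. ∎

Proposition 2.1 is proved in §3, and Proposition 2.2 in §§4–5.

## 3. Preliminaries on theta groups

An element of $\mathcal G(M)$ multiplies the canonical metric at $v$ by a constant. If the element has finite order, this constant is $1$, so the element preserves $\ell_v$.

**Lemma 3.1.** *We have $\ell_v(\theta_i)=S_v$ for all $i$. Every non-zero section $s=\sum_ic_i\theta_i$ over $\mathbf C_v$ satisfies*
$$\ell_v(s)\ge S_v+\log\max_i|c_i|_v+\log\min\{1,|N|_v\}.$$

*Proof.* The group $\mathcal K(M)$ permutes the $N$ lines spanned by the $\theta_i$. This action is transitive by irreducibility, which proves the first assertion.

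As $\mathcal K(M)$ is abelian, all these lines have the same stabilizer $H$, of order $N$. Choose a lift $\tilde u$ of finite order for each $u\in H$, and write $\tilde u\theta_i=\chi_i(u)\theta_i$. The lifts act diagonally, so $H$ is isotropic for the commutator pairing. Since $|H|^2=|\mathcal K(M)|$, the subgroup $H$ is its own orthogonal complement.

Suppose that $a\in\mathcal K(M)$ takes the $i$-th line to the $j$-th, with $i\ne j$. Then $\chi_j/\chi_i$ is the character of $H$ given by pairing with $a$. It is non-trivial because $a\notin H$. Therefore
$$c_i\theta_i=\frac1N\sum_{u\in H}\chi_i(u)^{-1}\tilde us.$$
Each summand has the same supremum norm as $s$. The triangle inequality, or its ultrametric form, gives the result. ∎

*Proof of Proposition 2.1.* The upper bound follows from the definition of $b_{M,v}$ and the equality $\ell_v(\theta_i)=S_v$. For the lower bound, any non-zero $s=\sum_i c_i\theta_i$ satisfies
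$$\log\|s(x)\|_v\le\phi_v(x)+\log\max_i|c_i|_v+\log\max\{1,|N|_v\}.$$
Subtract the inequality of Lemma 3.1 and take the supremum over $s$. ∎

We shall use the following consequence of the theorem of the cube twice. Let $F$ be a symmetric line bundle on an abelian variety $B$. Let $U$ be an integer matrix with $k$ rows and $m$ columns, regarded as a homomorphism $B^m\to B^k$. Then
$$U^{\mathsf T}U=cI_m\quad\Longrightarrow\quad U^*(F^{\boxtimes k})\cong(F^c)^{\boxtimes m}.\tag{3.1}$$
Indeed, let $p_i$ be the projections of $B^m$, and put $Q_{ij}=(p_i+p_j)^*F\otimes p_i^*F^{-1}\otimes p_j^*F^{-1}$. The pull-back of $F$ by a row $(u_1,\dots,u_m)$ is
$$\bigotimes_ip_i^*F^{u_i^2}\otimes\bigotimes_{i<j}Q_{ij}^{u_iu_j}.$$
Taking the product over the rows gives (3.1).

The first application passes from level $n$ to level one, using the quaternion matrix familiar from Zarhin's trick.

**Lemma 3.2.** *There is a non-zero section $s$ of $L^{\boxtimes4}$ on $A^4$, defined over $\overline{\mathbf Q}$, such that*
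$$4S-4\log N\le\sum_vw_v\ell_v(s)\le4S+4g\log n.$$

*Proof.* Write $n$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer $4\times4$ matrix $U$ with $U^{\mathsf T}U=nI_4$. It defines an isogeny of $A^4$ of degree $n^{4g}$. By (3.1), we may identify $U^*(L^{\boxtimes4})$ and $M^{\boxtimes4}$ as rigidified bundles.

The products $\theta_{i_1}\boxtimes\dots\boxtimes\theta_{i_4}$ form a theta basis of $M^{\boxtimes4}$. Indeed, an element of finite order of its theta group differs by a root of unity from a product of elements of finite order acting on the four factors. Each vector of this basis has supremum norm $e^{4S_v}$ at $v$.

The natural action of $G=\ker U$ on $U^*(L^{\boxtimes4})$ makes $G$ a finite subgroup of this theta group. Its space of invariant sections is $U^*H^0(A^4,L^{\boxtimes4})$, which is non-zero. Hence some vector $\vartheta$ of the product basis satisfies $\sum_{u\in G}u\vartheta\ne0$. The stabilizer $G_0$ of the line spanned by $\vartheta$ acts on that line by a character. This character must be trivial, since otherwise the sum would vanish.

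It follows that
$$\sigma=\sum_{u\in G/G_0}u\vartheta$$
is a non-zero invariant section. It has at most $n^{4g}$ non-zero coordinates, and all of them are roots of unity.

Write $\sigma=U^*s$. As $U$ is surjective, $\ell_v(s)=\ell_v(\sigma)$. This is at most $4S_v$ at a finite place and at most $4S_v+4g\log n$ at an infinite place, which proves the upper bound. The lower bound follows from Lemma 3.1 applied to $M^{\boxtimes4}$. ∎

## 4. Study of the functions $b_{F,v}$

In this section we fix a place $v$, finite or infinite, and omit it from the notation. Let $B$ be an abelian variety of dimension $d$, and let $F$ be a symmetric ample line bundle on $B$. We abbreviate $b_{F^k}$ to $b_k$.

**Lemma 4.1.** *For every non-zero section $\sigma$ of $F^{\boxtimes m}$ and all $x_1,\dots,x_m\in B(\mathbf C_v)$,*
$$\log\|\sigma(x_1,\dots,x_m)\|\le\ell(\sigma)+\sum_ib_F(x_i).$$

*Proof.* When all the variables but the first are fixed, $\sigma$ becomes a section of $F$ tensored with a normed line. Thus
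$$\|\sigma(x_1,x_2,\dots,x_m)\|\le e^{b_F(x_1)}\sup_{y\in B(\mathbf C_v)}\|\sigma(y,x_2,\dots,x_m)\|.$$
Repeat this for each of the other variables. ∎

**Lemma 4.2.** *For $m\ge2$ and $x_1,\dots,x_m\in B(\mathbf C_v)$,*
$$b_1(x_1+\dots+x_m)+\sum_{i<j}b_1(x_i-x_j)\le\sum_ib_m(x_i).$$

*Proof.* Choose non-zero sections $s$ and $s_{ij}$ of $F$. Lagrange's identity
$$\Bigl(\sum_iX_i\Bigr)^2+\sum_{i<j}(X_i-X_j)^2=m\sum_iX_i^2$$
and (3.1) show that
$$\sigma(x_1,\dots,x_m)=s(x_1+\dots+x_m)\prod_{i<j}s_{ij}(x_i-x_j)$$
is a non-zero section of $(F^m)^{\boxtimes m}$. The product of the pulled-back metrics is a canonical metric, and for this metric
$$\ell(\sigma)\le\ell(s)+\sum_{i<j}\ell(s_{ij}).$$
Apply Lemma 4.1 to $F^m$ and $\sigma$, and then take the supremum over $s$ and over each $s_{ij}$. ∎

**Corollary 4.3.** *For every even $n\ge2$, we have $b_n(0)=0$ and $\gamma(F^n)\le\frac2n\gamma(F^2)$.*

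*Proof.* Lemma 4.2 for the pair $(x,0)$ gives
$$2b_1(x)\le b_2(x)+b_2(0)\le b_2(0).$$
The supremum of $b_1$ on $B(\mathbf C_v)$ is $0$, so $b_2(0)=0$. This settles the case $n=2$.

For $n=2m\ge4$, apply Lemma 4.2 to $F^2$ with all the $x_i$ equal to $x$. The terms indexed by $i<j$ vanish, leaving
$$b_2(mx)\le m\,b_n(x).$$
Both assertions follow. ∎

When $m=2$, the last inequality can be reversed at a small cost. Put $\varepsilon=\delta_v(4^d)$.

**Lemma 4.4.** *For $x\in B(\mathbf C_v)$, we have $b_4(x)\le\frac12b_2(2x)+\varepsilon$.*

*Proof.* Identify $F^4$ with $[2]^*F$. The group $B[2]$, of order $4^d$, acts isometrically on this bundle. Decompose a non-zero section $s$ according to the characters of $B[2]$:
$$s=\sum_\chi s_\chi,\qquad s_\chi=4^{-d}\sum_{u\in B[2]}\chi(u)\,us.$$
The characters take the values $\pm1$, so $s_\chi^2$ is invariant. It is therefore equal to $[2]^*r_\chi$ for a section $r_\chi$ of $F^2$. If $s_\chi\ne0$, then $\ell(r_\chi)=2\ell(s_\chi)$, and hence
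$$\log\|s_\chi(x)\|=\tfrac12\log\|r_\chi(2x)\|\le\tfrac12b_2(2x)+\ell(s_\chi).$$
The two formulas in the decomposition also give
$$\log\|s(x)\|\le\max_\chi\log\|s_\chi(x)\|+\log\max\{1,|4^d|\},$$
$$\ell(s_\chi)\le\ell(s)-\log\min\{1,|4^d|\}.$$
Combining these three inequalities proves the lemma. ∎

Let $\mu=\mu_v$ be the canonical probability measure on $B_v$, that is, the normalized top curvature measure of $F$. At an infinite place it is Haar measure. At a finite place it is Haar measure on the skeleton of $B_v$, by Gubler [6, §7]. The skeleton is a real torus, on which $B(\mathbf C_v)$ acts by translations and $[2]$ acts by doubling. In both cases, $\mu$ is invariant under translation by points of $B(\mathbf C_v)$, and $[2]_*\mu=\mu$.

For a non-zero section $s$ of $F$ defined over $K$, the function $\log\|s\|$ is $\mu$-integrable [4, Théorème 1.4]. Set
$$I_v(s)=\ell_v(s)-\int_{B_v}\log\|s\|_v\,d\mu_v.$$

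**Proposition 4.5.** *We have $\gamma(F^2)\le\frac32I_v(s)+\varepsilon$.*

*Proof.* Write $\gamma=\gamma(F^2)$ and $\beta=\int b_2\,d\mu$. Fix $x\in B(\mathbf C_v)$. Lemma 4.2 for the pair $(y,x)$ gives
$$\log\|s(y+x)\|+\log\|s(y-x)\|-2\ell(s)\le b_2(y)+b_2(x).$$
This holds for $y\in B(\mathbf C_v)$, and therefore for all $y\in B_v$ by continuity. Integrating over $y$ yields $-2I_v(s)\le\beta+b_2(x)$. Taking the infimum over $x$, we find
$$\gamma\le2I_v(s)+\beta.\tag{4.1}$$

Next, Lemma 4.2 applied to $F^2$, followed by Lemma 4.4, gives
$$b_2(y+x)+b_2(y-x)\le b_4(y)+b_4(x)\le\tfrac12b_2(2y)+\tfrac12b_2(2x)+2\varepsilon.$$
This again extends to $y\in B_v$. Integrating over $y$, we get
$$2\beta\le\tfrac12\beta+\tfrac12b_2(2x)+2\varepsilon.$$
Since $[2]$ is surjective on $B(\mathbf C_v)$, it follows that
$$3\beta\le-\gamma+4\varepsilon.\tag{4.2}$$
Eliminating $\beta$ from (4.1) and (4.2) gives $4\gamma\le6I_v(s)+4\varepsilon$. ∎

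*Remark.* Inequality (4.2) is an analogue of Magazinov's theorem [8], which says that the mean squared distance to a Euclidean lattice is at least one third of its squared covering radius. The averaging above parallels his proof. The quantity $I_v(s)$ is a version of the local invariants of Autissier [1] and of de Jong and Shokrieh [7]. For principal polarizations at finite places, the latter authors express their invariant as such a mean squared distance.

## 5. Summation over the places

We need one global result. Let $B$, $F$ and $s$ be as in §4, with $F$ rigidified and everything defined over $K$. The Mahler formula of Chambert-Loir and Thuillier [4, Théorème 1.4] states that
$$h_F(\operatorname{div}s)=h_F(B)+(\deg_FB)\sum_vw_v\int_{B_v}\log\|s\|_v\,d\mu_v.$$
Here $h_F$ is the absolute height of cycles for the canonical metrics, not divided by the degree. We have $h_F(B)=0$, and effective cycles have non-negative canonical height [14]. Consequently
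$$\sum_vw_vI_v(s)\le\sum_vw_v\ell_v(s).\tag{5.1}$$

*Proof of Proposition 2.2.* The equality $b_{M,v}(0)=0$ is part of Corollary 4.3.

Take $B=A^4$ and $F=L^{\boxtimes4}$, and let $s$ be the section given by Lemma 3.2. By Lemma 4.1,
$$b_{F^2,v}(x,x,x,x)\le4b_{L^2,v}(x)\qquad\text{for }x\in A(\mathbf C_v).$$
Together with Proposition 4.5, this gives
$$4\gamma_v(L^2)\le\gamma_v(F^2)\le\tfrac32I_v(s)+\delta_v(4^{4g}).$$
Sum over $v$ and use (5.1) and Lemma 3.2. We obtain
$$\sum_vw_v\gamma_v(L^2)\le\tfrac32(S+g\log n)+4g\log2.$$
By Corollary 4.3, $\Gamma$ is at most $2/n$ times this quantity. ∎

## 6. Examples

### 6.1. Elliptic curves with large integral $j$-invariant

Fix an even $n$. In this subsection, the implied constants depend only on $n$.

Let $E$ be an elliptic curve over $\mathbf Q$, in short Weierstrass form, whose invariant $j$ is an integer greater than $1728$. Then
$$E(\mathbf C)\cong\mathbf C/(\mathbf Z+it\mathbf Z)$$
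for a real number $t>1$, which tends to infinity with $j$. Take $L=\mathcal O_E([0])$ and any theta basis of $M=L^n$.

We first bound $S$. Let $s_0$ be a non-zero section of $L$, and let $\lambda_v$ be the Néron functions of $E$, normalized as in [12, Chapter VI]. The functions $-\log\|s_0\|_v$ and $\lambda_v$ differ by constants. The weighted sum of these constants is zero, because both families decompose the canonical height of $L$.

At a finite place, $E$ has potentially good reduction, so $\lambda_v\ge0$ [12, Theorem VI.4.1]. At an infinite place, the product expansion [12, Theorem VI.3.4] gives
$$\lambda_v(z)\ge\pi t\,B_2(\operatorname{Im}z/t)-O(1)\ge-\frac{\pi t}{12}-O(1)\qquad(0\le\operatorname{Im}z\le t/2),$$
where $B_2(X)=X^2-X+\frac16$. Since $\lambda_v$ is even, the last bound holds everywhere.

The space $H^0(E^4,L^{\boxtimes4})$ has dimension one, so the section of Lemma 3.2 is a scalar multiple of $s_0^{\boxtimes4}$. The lower bound in that lemma and the product formula give
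$$S\le\sum_vw_v\ell_v(s_0)+\log n\le\frac{\pi t}{12}+O(1).\tag{6.1}$$

We next find a complex point at which all sections of $M$ are small. The zero of Riemann's theta function is a point of order two. As $n$ is even, the sections of $M$ over $\mathbf C$ can therefore be identified with the functions
$$f(z)=\sum_{k\in\mathbf Z}c_k\exp(-\pi tk^2/n+2\pi ikz),\qquad c_{k+n}=c_k.$$
A canonical metric is given by $\|f(z)\|=|f(z)|\exp(-\pi n(\operatorname{Im}z)^2/t)$. Extracting the $k$-th Fourier coefficient on the line $\operatorname{Im}z=-kt/n$ shows that $|c_k|\le\sup\|f\|$. At the point $z_0=it/(2n)$, we thus have
$$b_{M,\infty}(z_0)\le\log\sum_{k\in\mathbf Z}\exp\Bigl(-\frac{\pi t}n\bigl(k+\tfrac12\bigr)^2\Bigr)\le-\frac{\pi t}{4n}+O(1).$$

To obtain an algebraic point with this property at every infinite place, we approximate on the $x$-line, as in [3, proof of the main theorem]. The Weierstrass coordinate $x$ is a real multiple of the $\wp$-function of $\mathbf Z+it\mathbf Z$. It is therefore real and non-constant on the imaginary axis near $z_0$. So there are points $P$ arbitrarily close to $z_0$ with $x(P)\in\mathbf Q$.

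Every conjugate of such a point is $P$ or $-P$. The pair $(E,M)$ is defined over $\mathbf Q$, and $b_{M,\infty}$ is even and continuous. We can thus choose $P$ so that $b_{M,v}(P)\le-\pi t/(4n)+O(1)$ at every infinite place. The terms at the finite places are non-positive, so
$$-\Gamma\le\sum_vw_vb_{M,v}(P)\le-\frac{\pi t}{4n}+O(1).\tag{6.2}$$

Proposition 2.2 now shows that $S\to\infty$ as $j\to\infty$. By (2.2), we have $h_\Theta=S+O(1)$, so $h_\Theta\to\infty$ as well. Finally, Proposition 2.1, (6.1) and (6.2) give
$$h(P)-\hat h(P)\le S-\frac{\pi t}{4n}+O(1)\le\Bigl(1-\frac3n\Bigr)h_\Theta+O(1).$$
Hence the coefficient $1-3/n$ cannot be increased. The origin satisfies $h(0)-\hat h(0)=h_\Theta$, so the coefficient $1$ cannot be decreased.

### 6.2. Powers of these curves

Give $E^g$ the principal polarization $L^{\boxtimes g}$ and the product theta basis. Its theta height is $g$ times that of $E$. The two heights of $(P,\dots,P)$ are $g$ times the corresponding heights of $P$. The estimates of §6.1 therefore prove the optimality of both coefficients in every dimension, which completes the proof of Theorem 2.3.

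### 6.3. The curve $y^2=x^4+1$

This example shows that an additive term proportional to $\log N$ is needed, already for $n=2$.

Let $E$ be the smooth projective model of $y^2=x^4+1$, with origin $(\zeta,0)$, where $\zeta^4=-1$. Take $L=\mathcal O_E([0])$, so that $L^2\cong x^*\mathcal O(1)$. The translations by points of order two induce the three double transpositions of the branch points of $x$. They therefore act on the $x$-line by $x\mapsto-x$ and $x\mapsto\pm1/x$. It follows that the homogeneous coordinates of this line form a theta basis, and that $h_\Theta=0$.

Torsion points are dense in $E(\mathbf C)$, so one of them, say $P$, satisfies $1<|x(P)|<\infty$. Then $h(P)>0$ and $\hat h(P)=0$. On $E^g$ we have $h_\Theta=0$ and $N=2^g$, while the value of $h-\hat h$ at $(P,\dots,P)$ is
$$g\,h(P)=\frac{h(P)}{\log2}\,\log N.$$
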